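\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Dcc}{\mathrm{D}^{cc}}
\newcommand{\Rcc}{\mathrm{R}^{cc}}
\newcommand{\Qcc}{\mathrm{Q}^{cc}}
\newcommand{\spar}{\mathrm{spar}}
\newcommand{\agamma}{\widetilde{\gamma_2}}
\newcommand{\AND}{\textnormal{\textsc{And}}}
\newcommand{\OR}{\textnormal{\textsc{Or}}}
\newcommand{\UDISJ}{\mathrm{UDISJ}}
\newcommand{\E}{\mathbb{E}}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Claim,sibling=theorem]{claim}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Definition,sibling=theorem]{definition}

\title{A Short Proof of Quantum--Classical Equivalence\\ for \AND-Functions}
\author{Claude}
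\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much can quantum communication help two players to evaluate an $\AND$-function
\[
F(x,y)=f(x_1\land y_1,\ldots,x_n\land y_n)\,?
\]
Bhattacharya, Byramji, Chattopadhyay, Dahiya, and Lovett (2026) proved that, for every Boolean $f$, the deterministic communication complexity of $F$ is $O(Q^7\log^2 n)$ and $O(R^5\log^2 n)$. Here $Q$ and $R$ are the bounded-error quantum and randomized complexities of $F$.

We give a simpler proof of the same bounds. The central step is a lower bound in terms of the sparsity of $f$, originally obtained by random restrictions and Fourier analysis. We obtain it from one application of Cauchy--Schwarz, by observing that Sherstov's degree/discrepancy calculation remains valid when each column of the matrix has its own dual polynomial. We also shorten the passage from sparsity to a deterministic protocol, using a direct reduction from unique disjointness.
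\end{abstract}

\section{Introduction}

Communication complexity is one of the few settings in which quantum and classical computation can be compared unconditionally. In Yao's model~\cite{Yao79,Yao93}, Alice holds $x$, Bob holds $y$, and they want to learn $F(x,y)$ while communicating as little as possible. We write $\Dcc(F)$ for the optimal deterministic cost, $\Rcc(F)$ for the cost with public coins, and $\Qcc(F)$ for the cost with quantum messages and prior entanglement. The last two models allow error $1/3$.

The Log-Equivalence Conjecture of Shi and Zhu~\cite{SZ09} predicted that $\Rcc$ and $\Qcc$ are polynomially related on all total functions. Gavinsky~\cite{Gav26} recently refuted it, and Le Gall~\cite{LG26} strengthened the separation. An equivalence of this kind must therefore come from special structure in the function.

A basic structured class consists of the $\AND$-functions $(f\circ\AND_2)(x,y)=f(x\land y)$, which include Set Disjointness and Inner Product. Buhrman and de Wolf~\cite{BW01} studied their quantum complexity, and Razborov~\cite{Raz03} proved the equivalence for symmetric $f$. More than twenty years later, Bhattacharya, Byramji, Chattopadhyay, Dahiya, and Lovett~\cite{BBCDL26} proved it for every $f$. The purpose of this paper is to simplify the proof of their theorem.

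\begin{restatable}[\cite{BBCDL26}]{theorem}{mainthm}\label{thm:main}
For $n\ge2$ and $f:\{0,1\}^n\to\{0,1\}$, the function $F=f\circ\AND_2$ satisfies
\begin{enumerate}
\item $\Dcc(F)=O\bigl(\Qcc(F)^7\cdot(\log n)^2\bigr)$,
\item $\Dcc(F)=O\bigl(\Rcc(F)^5\cdot(\log n)^2\bigr)$.
\end{enumerate}
\end{restatable}

Their proof builds on two earlier works. Knop, Lovett, McGuire, and Yuan~\cite{KLMY21} gave efficient deterministic protocols when the polynomial of $f$ has few monomials. Chattopadhyay, Dahiya, and Lovett~\cite{CDL25} introduced restriction trees to analyze functions with many monomials.

\subsection{Our Results}

Let $\spar(f)$ be the number of monomials in the real multilinear polynomial of $f$. Let $\agamma(F)$ be the least total weight of a linear combination of rectangles that approximates $F$ within $1/3$. The main technical result of~\cite{BBCDL26} relates these two quantities, and we reprove it with the same exponent.

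\begin{restatable}[\cite{BBCDL26}]{theorem}{sparthm}\label{thm:spar}
There is an absolute constant $c>0$ such that, for $n\ge 2$ and every nonzero $f:\{0,1\}^n\to\{0,1\}$,
\[
\log\agamma(f\circ\AND_2)\ \ge\ c\left(\frac{\log\spar(f)}{\log n}\right)^{1/3}-5 .
\]
\end{restatable}

The $\Omega$-notation of~\cite{BBCDL26} leaves the additive constant implicit.\footnote{Some constant is needed. The function $f(z)=1-z_1$ has sparsity $2$, while its $\AND$-function has the approximator $\frac13\bigl(1+(1-x_1)+(1-y_1)\bigr)$ of weight $1$.} Our proof differs from theirs in two places.

\begin{itemize}
\item \emph{The sparsity bound.} The original proof lifts a restriction tree through the gadget, samples a restriction, and averages over masked variables. It then bounds the Fourier tail level by level and truncates it to obtain a low-degree polynomial. We work on the dual side, where a single second-moment estimate replaces these steps.
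\item \emph{The protocol.} The original proof imports from~\cite{KLMY21} a chain of results on hitting sets, monotone block sensitivity, and their fractional versions. We prove what is needed in two short lemmas. A direct reduction from unique disjointness removes the need to round a fractional packing to disjoint blocks.
\end{itemize}

Apart from linear programming duality, we use only the four published theorems stated in Section~\ref{sec:prelim}. The original proof uses all four as well. We assume no result of~\cite{BBCDL26}, \cite{CDL25}, or~\cite{KLMY21}.

\subsection{Proof overview}

\noindent\textbf{The case of Set Intersection.}
Let $f=\OR_n$. When Bob holds a set $S$ of size $m$, his column of the communication matrix is the $\OR$ of Alice's bits in $S$. This column correlates with a dual polynomial $\psi_S$ that is orthogonal to every function of $k\approx\sqrt m$ variables. Hence $\psi_S$ and $\psi_T$ are orthogonal whenever $|S\cap T|\le k$. Two random $m$-sets share about $m^2/n$ elements, which is well below $k$ once $n\gg k^3$. Almost all pairs of dual polynomials are then orthogonal. By Cauchy--Schwarz, the matrix they form has correlation $2^{-\Omega(k)}$ with every rectangle, although it has constant correlation with $F$.

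This calculation is the proof of Sherstov's degree/discrepancy theorem~\cite{She09}; see also \cite[Section~3.2]{She08}. Testing $F$ against a correlated matrix is the generalized discrepancy method of Klauck~\cite{Kla07} and Razborov~\cite{Raz03}. Dual polynomials for approximate degree were brought into this method in~\cite{She11,SZ09}, and were combined with the Cauchy--Schwarz calculation in~\cite{LeeS09,CA08}.

\medskip
\noindent\textbf{The general case.}
In those arguments, Bob selects some of Alice's bits and one fixed function is applied to them. Our observation is that the function need not be fixed. The estimate for $\E[\psi_S\psi_T]$ depends only on $|S\cap T|$, so different columns may compute unrelated functions. It is enough to have, for each $S$, some column of high degree that depends only on the bits in $S$.

Such columns exist for all subsets $S$ of a set shattered by the monomials of $f$. This use of shattering is due to~\cite{BBCDL26}, as is the idea of combining it with the quadratic relation between degree and approximate degree.

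\medskip
\noindent\textbf{From sparsity to a protocol.}
Following~\cite{KLMY21}, the players repeatedly query a variable that occurs in many of the surviving monomials. If no such variable exists, then some random set always changes the value of $f$ and yet rarely contains any given variable. Independent copies of this set can serve as the coordinates of a unique disjointness instance, which forces $\Qcc(F)$ and $\Rcc(F)$ to be large.

\paragraph*{Organization}
Section~\ref{sec:prelim} states the results we cite, and Section~\ref{sec:columns} finds the columns. Section~\ref{sec:lifting} proves Theorem~\ref{thm:spar} and then deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge2$, $F=f\circ\AND_2$, and $\log$ has base $2$. We identify a string in $\{0,1\}^n$ with the set of its ones, so that $F(x,y)=f(x\cap y)$. Expectations over a Boolean cube are uniform.

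\paragraph*{Monomials and shattering}
Write $f(z)=\sum_{M\subseteq[n]}a_Mz^M$, where $z^M=\prod_{i\in M}z_i$. This expansion is unique. The \emph{monomials} of $f$ are the sets $M$ with $a_M\ne0$. Their number is $\spar(f)$ and their largest size is $\deg(f)$. A family of sets \emph{shatters} $V$ if every subset of $V$ equals $M\cap V$ for some member $M$.

\begin{theorem}[Sauer--Shelah~\cite{Sau72,Shelah72}]\label{thm:sauer}
A family of subsets of $[n]$ that shatters no set of size greater than $d$ has at most $\sum_{i\le d}\binom ni\le(n+1)^d$ members.
\end{theorem}

\paragraph*{Approximate degree and dual polynomials}
The next theorem, due to Aaronson, Ben-David, Kothari, Rao, and Tal, builds on Huang's proof of the sensitivity conjecture~\cite{Hua19}.

\begin{theorem}[{\cite[Theorem~4]{ABKRT21}}]\label{thm:adeg}
If a total Boolean function $g$ is approximated pointwise within $2/5$ by a real polynomial of degree at most $k$, then $\deg(g)=O(k^2)$.
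\end{theorem}

The cited statement has error $1/3$. To pass from $2/5$ to $1/3$, compose the approximator with a fixed univariate polynomial that maps $[-\frac25,\frac25]$ into $[0,\frac13]$ and $[\frac35,\frac75]$ into $[\frac23,1]$.

\begin{definition}[Witness]
A \emph{$k$-witness on $S$} is a function $\psi:\{0,1\}^S\to\mathbb R$ such that $\E|\psi|=1$ and $\E[\psi p]=0$ for every polynomial $p$ of degree at most $k$.
\end{definition}

\begin{corollary}\label{cor:witness}
There is an absolute integer $C\ge1$ with the following property. If $k\ge1$ and $g:\{0,1\}^S\to\{0,1\}$ has degree at least $Ck^2$, then some $k$-witness $\psi$ on $S$ satisfies $\E[\psi g]\ge2/5$.
\end{corollary}

\begin{proof}
For large enough $C$, Theorem~\ref{thm:adeg} puts $g$ at $\ell_\infty$-distance more than $2/5$ from the space of polynomials of degree at most $k$. By $\ell_1$--$\ell_\infty$ duality, this distance is the maximum of $\E[\psi g]$ over all $k$-witnesses.
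\end{proof}

\paragraph*{Communication lower bounds}
A \emph{rectangle} is a function $R(x,y)=g(x)h(y)$ with $g$ and $h$ taking values in $\{0,1\}$. Define
\[
\agamma(F)=\min\Bigl\{\sum_i|\alpha_i|\ :\ \Bigl\|F-\sum_i\alpha_iR_i\Bigr\|_\infty\le\tfrac13,\ \text{each $R_i$ a rectangle}\Bigr\}.
\]
By Grothendieck's inequality, this is within a constant factor of the definition through matrix factorizations.

\begin{theorem}[Linial--Shraibman~\cite{LinS09}]\label{thm:ls}
Every two-party Boolean function $F$ satisfies $\agamma(F)\le2^{O(\Qcc(F)+1)}$.
\end{theorem}

In the \emph{unique disjointness} problem $\UDISJ_t$, the players receive $I,J\subseteq[t]$ with $|I\cap J|\le1$ and must decide whether $I\cap J$ is empty.

\begin{theorem}[\cite{KS92,Raz92,Raz03}]\label{thm:udisj}
$\Rcc(\UDISJ_t)=\Omega(t)$ and $\Qcc(\UDISJ_t)=\Omega(\sqrt t)$.
\end{theorem}

\section{Full-Degree Columns from Sparsity}\label{sec:columns}

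The following lemma is the shattering argument of~\cite[Section~3]{BBCDL26}, stated directly for the communication matrix. For $V\subseteq[n]$ and $x\in\{0,1\}^V$, let $\bar x\in\{0,1\}^n$ be $x$ extended by ones outside $V$.

\begin{lemma}\label{lem:columns}
For every nonzero $f$ there is a set $V\subseteq[n]$ of size at least $\log\spar(f)/\log(n+1)$ with the following property. For each $S\subseteq V$, Bob has an input $y_S$ such that the function
\[
f_S(x):=F(\bar x,y_S),\qquad x\in\{0,1\}^V,
\]
depends only on $x_S$ and has degree $|S|$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:sauer}, the monomials of $f$ shatter a set $V$ of the stated size. Split the input of $f$ into $u\in\{0,1\}^V$ and $w\in\{0,1\}^{[n]\setminus V}$, and write
\[
f(u,w)=\sum_{T\subseteq V}r_T(w)\,u^T .
\]
Shattering says that every multilinear polynomial $r_T$ is nonzero. Given $S$, choose a Boolean $w$ with $r_S(w)\ne0$ and put $y_S=(1_S,w)$. Then $f_S(x)=\sum_{T\subseteq S}r_T(w)\,x^T$, in which $x^S$ has a nonzero coefficient.
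\end{proof}

\section{Lifting with Dual Polynomials}\label{sec:lifting}

We first bound $\spar(f)$ by testing each column $f_S$ against its own witness. We then turn this bound into a protocol.

\subsection{From Sparsity to the Approximate \texorpdfstring{$\gamma_2$}{gamma2} Norm}

A witness on $S\subseteq V$ is also regarded as a function on $\{0,1\}^V$ that ignores the coordinates outside $S$. The next claim is Sherstov's estimate \cite[Claims~3.5 and~3.6]{She08}, stated for two unrelated witnesses.

\begin{claim}\label{claim:pair}
If $\psi$ is a $k$-witness on $S$ and $\psi'$ is a $k$-witness on $T$, then
\[
\bigl|\E[\psi\psi']\bigr|\le2^{-k}\,4^{|S\cap T|}.
\]
\end{claim}

\begin{proof}
Put $j=|S\cap T|$, and let $\phi$ be the average of $\psi'$ over the coordinates outside $S$. Then $\E[\psi\psi']=\E[\psi\phi]$. Moreover, $\phi$ depends only on the $j$ coordinates in $S\cap T$, and $\E|\phi|\le1$.

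If $j\le k$, then $\phi$ has degree at most $k$, so $\E[\psi\phi]=0$. If $j>k$, note that the $2^j$ values of $|\phi|$ have average at most $1$, so each is at most $2^j$. Thus $|\E[\psi\phi]|\le2^j\le2^{-k}4^j$.
\end{proof}

\sparthm*

\begin{proof}
Take $V$, $y_S$ and $f_S$ from Lemma~\ref{lem:columns}, and $C$ from Corollary~\ref{cor:witness}. Let $k$ be the largest integer with $9C^2k^3\le|V|$. Since $|V|\ge\log\spar(f)/(2\log n)$, it suffices to show that
\[
\agamma(F)\ge2^{k/4}/15 .
\]
Some entry of $F$ equals $1$, so $\agamma(F)\ge2/3$ and we may assume $k\ge1$.

Fix $m=Ck^2$ disjoint groups in $V$, each of size $\ell=9Ck$. Let $S$ consist of one uniformly random element from each group, chosen independently. Every resulting $f_S$ has degree $Ck^2$, so we can fix a $k$-witness $\psi_S$ on $S$ with $\E[\psi_Sf_S]\ge2/5$. For a real matrix $A$ indexed like $F$, define the linear functional
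\[
\Lambda(A)=\E_S\,\E_{x\in\{0,1\}^V}\bigl[\psi_S(x)\,A(\bar x,y_S)\bigr].
\]
By construction, $\Lambda(F)\ge2/5$ and $|\Lambda(A)|\le\|A\|_\infty$ for all $A$.

Let $R(x,y)=g(x)h(y)$ be a rectangle, and let $T$ be an independent copy of $S$. Cauchy--Schwarz in $x$, followed by Claim~\ref{claim:pair}, gives
\[
\Lambda(R)^2
\ \le\ \E_x\Bigl[\bigl(\E_S[h(y_S)\psi_S(x)]\bigr)^2\Bigr]
\ \le\ \E_{S,T}\bigl|\E_x[\psi_S\psi_T]\bigr|
\ \le\ 2^{-k}\,\E_{S,T}\bigl[4^{|S\cap T|}\bigr].
\]
The sets $S$ and $T$ agree in each group independently with probability $1/\ell$. The last expectation is therefore $(1+3/\ell)^m\le e^{k/3}\le2^{k/2}$, and so $|\Lambda(R)|\le2^{-k/4}$.

Consequently, whenever $\sum_i\alpha_iR_i$ approximates $F$ within $1/3$,
\[
\frac1{15}=\frac25-\frac13\ \le\ \Lambda\Bigl(\sum_i\alpha_iR_i\Bigr)\ \le\ 2^{-k/4}\sum_i|\alpha_i| .\qedhere
\]
\end{proof}

\subsection{Consequences}

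Theorem~\ref{thm:main} is trivial for constant $f$, so assume that $f$ is nonconstant. Then $F$ depends on the inputs of both players, and $1\le\Qcc(F)\le\Rcc(F)$. We need one more parameter.

\begin{definition}[Flipping distribution]
A \emph{flipping distribution} at $z\subseteq[n]$ is a distribution on sets $B\subseteq[n]$ such that $f(z\cup B)\ne f(z)$ always holds. Its \emph{load} is $\max_i\Pr[i\in B]$. Let $\delta$ be the minimum load over all $z$ and all flipping distributions at $z$.
\end{definition}

The minimum is attained by compactness, and $\delta\ge1/n$ because $B$ is never empty. In the language of~\cite{KLMY21}, $1/\delta$ is the fractional monotone block sensitivity of $f$. The protocol below is theirs. Its way of skipping over runs of ones goes back to Loff and Mukhopadhyay~\cite{LM19}.

\begin{lemma}\label{lem:protocol}
$\Dcc(F)=O\bigl((1+\delta^{-1}\log\spar(f))\cdot\log n\bigr)$.
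\end{lemma}

\begin{proof}
Let $g$ be a nonconstant function obtained by fixing some variables of $f$, and let $z$ be the set of variables fixed to $1$. Choose a uniformly random nonempty monomial $M$ of $g$, and then an inclusion-minimal nonempty monomial $B\subseteq M$ of $g$. By minimality, $g(B)-g(\emptyset)$ is the coefficient of $B$, so $f(z\cup B)\ne f(z)$. Thus $B$ follows a flipping distribution. Some variable therefore lies in $B$, and hence in $M$, with probability at least $\delta$. Call the first variable that lies in at least a $\delta$ fraction of the nonempty monomials of $g$ the \emph{popular} variable of $g$.

The players maintain a restriction $g$ of $f$ consistent with $x\land y$, starting from $g=f$, and stop when $g$ is constant. In each round, both compute the list of variables obtained by repeatedly setting the current popular variable to $1$ until the function becomes constant. Each player announces the first position in the list at which their own input is $0$, or that there is none. This costs $O(\log n)$ bits.

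If neither player has a zero, they know the answer. Otherwise, they have located the first zero of $x\land y$ in the list. They fix that variable to $0$ and the earlier ones to $1$. Substituting ones cannot increase the number of nonempty monomials, and the zero then removes at least a $\delta$ fraction of them. Hence there are at most $1+\delta^{-1}\ln\spar(f)$ rounds.
\end{proof}

To bound $1/\delta$, we use the fact that the overlaps between independent samples from an optimal flipping distribution rarely affect $f$. This idea comes from the rounding argument of~\cite{KLMY21}, where it serves to construct disjoint sensitive blocks. Here the players use the overlapping sets as they are.

\begin{lemma}\label{lem:load}
$1/\delta=O(\Qcc(F)^4)$ and $1/\delta=O(\Rcc(F)^2)$.
\end{lemma}

\begin{proof}
For every fixed set $w$ and every random set $N$,
\begin{equation}\label{eq:noise}
\Pr[f(w\cup N)\ne f(w)]\ \le\ \delta^{-1}\max_v\Pr[v\in N].
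\end{equation}
Indeed, if the event on the left has probability $p>0$, then conditioning on it gives a flipping distribution at $w$ of load at most $\max_v\Pr[v\in N]/p$. This load is at least $\delta$.

Fix a point $z$ with a flipping distribution of load $\delta$, and put $t=\lfloor1/(4\sqrt\delta)\rfloor$. If $t=0$, then $1/\delta<16$ and we are done. Otherwise, let $(I,J)$ be an instance of $\UDISJ_t$. The players draw independent samples $B_1,\ldots,B_t$ from the distribution using public coins, which entanglement also provides. They form the inputs
\[
x=z\cup\bigcup_{i\in I}B_i,\qquad y=z\cup\bigcup_{j\in J}B_j .
\]
Then $x\cap y=w\cup N$, where
\[
w=z\cup\bigcup_{i\in I\cap J}B_i,\qquad
N=\bigcup_{i\in I\setminus J,\ j\in J\setminus I}(B_i\cap B_j).
\]
Since $|I\cap J|\le1$, we have $f(w)=f(z)$ exactly when $I\cap J=\emptyset$. The set $N$ is independent of $w$ and contains any given element with probability at most $t^2\delta^2$. Conditioning on $w$ and applying~\eqref{eq:noise}, we get $F(x,y)=f(w)$ except with probability at most $t^2\delta\le1/16$.

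A protocol for $F$ thus solves $\UDISJ_t$ with error at most $1/3+1/16<1/2$, and constantly many independent repetitions bring the error down to $1/3$. By Theorem~\ref{thm:udisj}, $t=O(\Qcc(F)^2)$ and $t=O(\Rcc(F))$. Since $1/\delta<16(t+1)^2$, the lemma follows.
\end{proof}

\mainthm*

\begin{proof}
Theorems~\ref{thm:spar} and~\ref{thm:ls} give $\log\spar(f)=O(\Qcc(F)^3\log n)$. By Lemma~\ref{lem:protocol},
\[
\Dcc(F)=O\bigl(\delta^{-1}\cdot\Qcc(F)^3\cdot(\log n)^2\bigr).
\]
The first bound of Lemma~\ref{lem:load} gives item~1. The second bound, together with $\Qcc(F)\le\Rcc(F)$, gives item~2.
\end{proof}

\end{document}
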